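\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{The Helmholtz decomposition of a $BMO$ type vector field under optimal boundary regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz decomposition of $L^2$ vector fields of bounded mean oscillation with controlled normal component, in possibly unbounded domains of $\R^n$, $n\ge2$. We determine all moduli of continuity $\omega$ such that it holds in every uniformly $C^{1,\omega}$ domain. For $\omega(r)=c/\log(1/r)$ the condition is $c<\pi$, in every dimension. The decomposition also holds in bounded convex domains in the plane, but it can fail in bounded convex domains when $n\ge3$. The proofs rest on a necessary and sufficient condition valid for every uniformly Lipschitz domain.
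\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain with nonempty boundary $\Gamma$. Each $f\in L^2(\Omega)^n$ splits in exactly one way as
\[
f=f_0+\nabla p,
\]
where $p\in L^1_{loc}(\Omega)$ and $f_0$ lies in $L^2_\sigma(\Omega)$, the $L^2$ closure of the divergence free fields in $C_c^\infty(\Omega)^n$. The two parts are orthogonal. We write $Pf=f_0$ and $Qf=\nabla p$. For other exponents the shape of $\Omega$ matters. The projection $P$ is bounded in $L^r$, $1<r<\infty$, in bounded $C^1$ domains and, by Geng and Shen \cite{GS}, in bounded convex domains. This fails in some smooth unbounded domains; see \cite{Gal}. Farwig, Kozono and Sohr \cite{FKS} showed that $P$ is bounded in $L^r\cap L^2$, $2\le r<\infty$, in every uniformly $C^1$ domain.

Giga and Gu developed the corresponding theory at $r=\infty$. We recall their space. Let $d(x)$ be the distance from $x$ to $\Gamma$, let $\Omega_s(x):=\Omega\cap B_s(x)$, and let $g_E$ or $(g)_E$ be the average of $g$ over $E$. Put
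\[
[g]_{BMO(\Omega)}:=\sup_{B\subset\Omega}\big(|g-g_B|\big)_B,\qquad
[g]_b:=\sup_{z\in\Gamma,\ s>0}s^{-n}\int_{\Omega_s(z)}|g|\,dy,
\]
where $B$ runs over balls. The Banach spaces of vector fields $BMOL^2(\Omega)$ and $vBMOL^2(\Omega)$ are defined by the norms
\[
\|f\|_{BMOL^2}:=[f]_{BMO(\Omega)}+\|f\|_{L^2(\Omega)},\qquad
\|f\|_{vBMOL^2}:=\|f\|_{BMOL^2}+[\nabla d\cdot f]_b .
\]
No smoothness is needed here, since $\nabla d$ exists almost everywhere. We say that $vBMOL^2(\Omega)$ \emph{admits the Helmholtz decomposition} if for every $f$ in this space
\begin{equation}\label{HD}
\|f_0\|_{vBMOL^2}+\|\nabla p\|_{vBMOL^2}\le C\|f\|_{vBMOL^2}.
\end{equation}

After treating the half space \cite{GG1}, bounded $C^3$ domains \cite{GG2} and slightly perturbed half spaces \cite{GG3}, Giga and Gu \cite{GG4} proved \eqref{HD} for uniformly $C^3$ domains with $n\ge3$. For bounded domains, and without the seminorm $[\,\cdot\,]_b$, much less smoothness is known to suffice. Breit, Cianchi, Diening and Schwarzacher \cite{BCDS} obtained the $BMO$ gradient estimate for the Dirichlet problem when the mean oscillation of the boundary slope at scale $r$ is at most a small, unspecified multiple of $1/\log(1/r)$. They showed by a planar example that some smallness is needed. Dong, Yang and Yang \cite{DYY} treated the Neumann problem, with variable coefficients, when this mean oscillation is $o(1/\log(1/r))$. Their theorem gives the boundedness of $P$ in $BMOL^2$ for such bounded domains.

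The aim of this paper is to find exactly when \eqref{HD} holds. We call $\Omega$ \emph{uniformly Lipschitz of type $(R,L)$}, where $0<R\le1\le L$, if for each $z\in\Gamma$ there are Cartesian coordinates $y=(y',y_n)$ centered at $z$ and an $L$-Lipschitz function $h:\R^{n-1}\to\R$ with $h(0')=0$ such that
\[
\Omega_R(z)=\{y\in B_R(z)\mid y_n>h(y')\}.
\]
A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We call $\Omega$ \emph{uniformly $C^{1,\omega}$ of type $(R,L)$} if, moreover, each $h$ can be chosen $C^1$ with $\nabla'h(0')=0'$, and the exterior unit normal satisfies
\[
|\n(x)-\n(y)|\le\omega(|x-y|)\qquad\text{for }x,y\in\Gamma,\ |x-y|\le R .
\]

\begin{theorem}\label{MT}
Let $n\ge2$ and let $\omega$ be a modulus. Consider the condition
\begin{equation}\label{C}
\limsup_{r\to0}\int_{r^\Lambda}^r\omega(t)\,\frac{dt}{t}<\pi\log\Lambda\qquad\text{for some }\Lambda>1 .
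\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{C} holds, then $vBMOL^2(\Omega)$ admits the Helmholtz decomposition for every uniformly $C^{1,\omega}$ domain $\Omega\subset\R^n$ of type $(R,L)$. The constant in \eqref{HD} depends only on $n,R,L,\omega$.
\item[(ii)] If \eqref{C} fails, then there are a bounded uniformly $C^{1,\omega}$ domain $\Omega\subset\R^n$ and $f\in L^\infty(\Omega)^n$ such that $[Pf]_{BMO(\Omega)}=\infty$. In particular \eqref{HD} fails.
\end{enumerate}
\end{theorem}

Thus the theorem of \cite{GG4} is true for $n=2$ as well, and $C^3$ can be replaced by $C^{1,\alpha}$ or $C^{1,\mathrm{Dini}}$. Unlike in \cite{FKS}, it cannot be replaced by $C^1$. If $\omega(r)=c/\log(1/r)$ near $0$, then \eqref{C} means $c<\pi$. The logarithmic order was found in \cite{BCDS,DYY}, whose hypotheses concern mean oscillation and are not contained in ours. Theorem \ref{MT} gives the exact threshold among moduli of continuity, and it covers the normal component and unbounded domains.

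For convex domains the answer depends on the dimension, in contrast with the $L^r$ theory of \cite{GS}.

\begin{theorem}\label{CT}
\begin{enumerate}
\item[(i)] If $\Omega\subset\R^2$ is convex and uniformly Lipschitz, for instance convex and bounded, then $vBMOL^2(\Omega)$ admits the Helmholtz decomposition.
\item[(ii)] For each $n\ge3$ there are a bounded convex domain $\Omega\subset\R^n$ and $f\in L^\infty(\Omega)^n$ such that $[Pf]_{BMO(\Omega)}=\infty$.
\end{enumerate}
\end{theorem}

Behind both theorems is a criterion for an individual domain. For $x\in\overline\Omega$ and $s>0$ set
\[
\|g\|_{x,s}:=\Big(s^{-n}\int_{\Omega_s(x)}|g|^2\,dy\Big)^{1/2}.
\]
Let $\N(x,s)$ be the set of $u\in H^1_{loc}(\Omega_s(x))$ such that
\[
\|\nabla u\|_{x,s}\le1,\qquad\int_{\Omega_s(x)}\nabla u\cdot\nabla\varphi\,dy=0\quad\text{for all }\varphi\in C_c^\infty(B_s(x)).
\]
These are normalized harmonic functions with zero Neumann data on $\Gamma\cap B_s(x)$. For $x\in\Omega$ let $W_x:=B_{d(x)/4}(x)$ and
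\[
J_x(u):=d(x)|\nabla^2u(x)|+\frac1{|W_x|}\int_{W_x}|\nabla u(x)\cdot\nabla d(y)|\,dy .
\]
Finally, define
\[
\Theta(x,s):=\sup_{u\in\N(x,s)}J_x(u),\qquad
\Hh(\Omega):=\sup_{x\in\Omega,\ d(x)<R}\ \int_{d(x)}^R\Theta(x,s)\,\frac{ds}{s}.
\]

\begin{theorem}\label{LT}
Let $\Omega\subset\R^n$, $n\ge2$, be uniformly Lipschitz of type $(R,L)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $vBMOL^2(\Omega)$ admits the Helmholtz decomposition.
\item[(b)] $P$ maps $L^\infty(\Omega)^n\cap L^2(\Omega)^n$ into $vBMOL^2(\Omega)$.
\item[(c)] $\Hh(\Omega)<\infty$.
\end{enumerate}
In this case every $f\in BMOL^2(\Omega)$ satisfies
\begin{equation}\label{ME}
\|Pf\|_{vBMOL^2}\le C(n,R,L)\big(1+\Hh(\Omega)\big)\|f\|_{BMOL^2}.
\end{equation}
\end{theorem}

By \eqref{ME}, the normal component of $Pf$ is controlled even when that of $f$ is not. Condition (c) is analytic rather than geometric. It plays the role of H\"ormander's condition for singular integrals.

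Let us describe the proofs. The argument of \cite{GG4} localizes to perturbed half spaces, and the restriction $n\ge3$ enters there. We use only the $L^2$ projection of $\Omega$ itself. Given a point $x$, we subtract from $f$ a gradient, which $P$ annihilates, so that the remainder has bounded averages on all balls about $x$ that reach $\Gamma$. Each dyadic piece of the remainder produces an element of $\N(x,s)$, and (c) lets us sum the pieces. Conversely, each element of $\N(x,s)$ is produced by a bounded field supported in an annulus.

For Theorem \ref{MT} we show that the gradient of such a function grows between the scales $s$ and $r<s$ at most by a constant times
\[
m(r,s):=\exp\Big(\frac1\pi\int_r^s\omega(t)\,\frac{dt}{t}\Big),
\]
and that this rate is attained. Maz'ya and McOwen \cite{MM} described the gradient at a square-Dini boundary point by a linear dynamical system, in order to study differentiability for the Neumann problem. We use a discrete form of their idea, derived by Campanato's comparison method.

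Section \ref{S2} collects basic inequalities. Theorems \ref{LT}, \ref{MT} and \ref{CT} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively.

\section{Some basic inequalities in Lipschitz domains}\label{S2}

\subsection{Localization tool}

From now on $\Omega$ is uniformly Lipschitz of type $(R,L)$. Positive constants $C,c$ depend only on $n,R,L$ unless we say otherwise. We write $u\in C\N(x,s)$ if $u/C\in\N(x,s)$.

Let $\lambda:=1+L$. In the coordinates at $z\in\Gamma$, the map $\Phi(y):=(y',y_n-h(y'))$ preserves measure, and $\Phi,\Phi^{-1}$ are $\lambda$-Lipschitz. Let $B_\rho^+$ be the upper half of $B_\rho=B_\rho(0)$, and let $D_\rho:=\Phi^{-1}(B_\rho^+)$. For $\lambda\rho\le R$ and $y\in\Omega_{R/2}(z)$ we have
\[
\Omega_{\rho/\lambda}(z)\subset D_\rho\subset\Omega_{\lambda\rho}(z),\qquad
\lambda^{-1}\big(y_n-h(y')\big)\le d(y)\le y_n-h(y').
\]
Poincar\'e and trace inequalities, and the density of smooth functions in $H^1$, are transferred by $\Phi$ from half balls and half annuli. By density, the test function in the definition of $\N(x,s)$ may be any $\varphi\in H^1(\Omega)$ that vanishes outside a compact subset of $B_s(x)$.

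If $u\in\N(x,s)$ and $B_t(y)\subset B_s(x)$, then $(t/s)^{n/2}u\in\N(y,t)$. This and the interior estimates for harmonic functions give
\begin{equation}\label{TH}
\Theta(x,s)\le(s/t)^{n/2}\,\Theta(x,t)\quad(t\le s),\qquad\Theta\big(x,d(x)/4\big)\le C .
\end{equation}
Hence $\Theta(x,\cdot)$ is measurable, and for fixed $A>1$
\begin{equation}\label{TS}
c(n,A)\int_s^{As}\Theta(x,t)\,\frac{dt}t\le\Theta(x,s)\le C\int_{s/2}^s\Theta(x,t)\,\frac{dt}t .
\end{equation}

\begin{remark}\label{RED}
Fix $A\ge1$ and $R'\in(0,R]$. By \eqref{TH} and \eqref{TS}, to bound $\Hh(\Omega)$ it suffices to bound $\int_{Ad(x)}^{R'}\Theta(x,s)\,ds/s$ uniformly over all $x$ with $2Ad(x)\le R'$.
\end{remark}

\subsection{Reduction to interior balls}

The next lemma is standard; for its $BMO$ assertions see \cite{RR,St}. We include the proof.

\begin{lemma}\label{WB}
Let $g\in L^1_{loc}(\Omega)$, $[g]_*:=\sup_{x\in\Omega}[g]_{BMO(W_x)}$ and $R_0:=R/(12\lambda)$.
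\begin{enumerate}
\item[(i)] If a rectifiable curve $\gamma\subset\Omega$ joins $x$ to $y$, then
$|g_{W_x}-g_{W_y}|\le C[g]_*\big(1+\int_\gamma d^{-1}\big)$, the integral being taken with respect to arc length.
\item[(ii)] $[g]_{BMO(\Omega)}\le C[g]_*$, and $[g]_b$ is comparable to $\sup_{x\in\Omega}(|g|)_{W_x}$.
\item[(iii)] If $x\in\Omega$ and $d(x)\le s\le R_0$, then $|\Omega_s(x)|\ge cs^n$ and $\|g-g_{\Omega_s(x)}\|_{x,s}\le C[g]_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar g(y):=g_{W_y}$ and $W_x':=B_{d(x)/8}(x)$. If $y\in W_x'$, then $W_x\cap W_y$ contains a ball of radius $d(x)/16$, so $|\bar g(x)-\bar g(y)|\le C[g]_*$. Subdividing $\gamma$ gives (i). With the John--Nirenberg inequality we also get $\int_{W_x'}|g-\bar g|^2\le C[g]_*^2|W_x|$.

Let $E\subset\Omega$ have diameter at most $2s$, and let $d\le5s$ on $E$. By Vitali's lemma, $E$ is covered by balls $W'_{x_j}$ with $x_j\in E$ and $\sum_j|W_{x_j}|\le Cs^n$. Therefore
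\begin{equation}\label{COV}
\int_E|g-\bar g|^2\le Cs^n[g]_*^2,\qquad\int_E|g|\le Cs^n\sup_x\,(|g|)_{W_x}.
\end{equation}
The second inequality, with $E=\Omega_s(z)$ and $z\in\Gamma$, bounds $[g]_b$ from above. The reverse bound holds because $W_x\subset\Omega_{2d(x)}(z)$ when $z\in\Gamma$ is nearest to $x$.

Let $E=B_s(x)\subset\Omega$. If $E\subset W_x$, the mean oscillation on $E$ is at most $[g]_*$. Otherwise $d\le5s$ on $E$, and (i) along radii gives
\[
|\bar g(y)-\bar g(x)|\le C[g]_*\Big(1+\log\frac{s}{s-|y-x|}\Big).
\]
Integrating and using \eqref{COV} completes the proof of (ii).

For (iii), use the coordinates at a boundary point nearest to $x$. The set $E=\Omega_s(x)$ contains a vertical cone with vertex $x$ and volume $cs^n$. Join $y\in E$ by segments to $y+4\lambda se_n$ and then to $y_0:=4\lambda se_n$. By (i),
\[
|\bar g(y)-\bar g(y_0)|\le C[g]_*\Big(1+\log\frac{6\lambda s}{y_n-h(y')}\Big).
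\]
The square of the last factor has integral at most $Cs^n$ over $E$. Now \eqref{COV} gives (iii).
\end{proof}

We also recall Campanato's interior estimate; see \cite[Chapter 5]{GM}. If $B=B_{d(x)}(x)$ and $u\in H^1(B)$ solves $\Delta u=\dv f$ in $B$, then
\begin{equation}\label{CAM}
[\nabla u]_{BMO(W_x)}\le C(n)\big([f]_{BMO(B)}+\|\nabla u\|_{x,d(x)}\big).
\end{equation}

\subsection{Bounded fields with a prescribed projection}

\begin{lemma}\label{PP}
Let $\kappa:=1/(4\lambda^4)$, $z\in\Gamma$, $0<s\le R$ and $u\in\N(z,s)$. There is a vector field $F$ with $|F|\le C$, vanishing outside $\Omega_s(z)\setminus\Omega_{\kappa s}(z)$, such that
\[
PF=\nabla u\ \text{ in }\Omega_{\kappa s}(z),\qquad PF=0\ \text{ in }\Omega\setminus\Omega_s(z).
\]
\end{lemma}

\begin{proof}
After a dilation, $s=1$. Let $\rho:=1/(4\lambda)$ and normalize $u$ to have mean zero on $D_{4\rho}$, so that $\|u\|_{L^2(D_{4\rho})}\le C$. The even extension of $u\circ\Phi^{-1}$ solves a uniformly elliptic equation in divergence form in $B_{4\rho}$. Local boundedness of weak solutions \cite[Theorem 8.17]{GT} gives $|u|\le C$ in $D_{3\rho}$.

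Fix $\chi\in C_c^\infty(B_{3\rho/\lambda})$ with $\chi=1$ on $B_{2\rho/\lambda}$. The connected set $A:=D_{3\rho}\setminus\overline{D_{\rho/\lambda^2}}$ contains $\Omega\cap\operatorname{supp}\nabla\chi$ and lies in $\Omega_1(z)\setminus\Omega_\kappa(z)$. Let $\varphi\in C^\infty(\R^n)$. Testing the equation for $u$ with $\chi\varphi$ and integrating by parts, we find
\[
\ell(\varphi):=\int_\Omega\nabla(\chi u)\cdot\nabla\varphi\,dy
=\int_\Omega u\,(2\nabla\chi\cdot\nabla\varphi+\varphi\Delta\chi)\,dy-\int_\Gamma u\varphi\,\frac{\partial\chi}{\partial\n}\,dS .
\]
The trace inequality gives $|\ell(\varphi)|\le C\|\varphi\|_{W^{1,1}(A)}$. Since $\ell$ vanishes on constants, the Poincar\'e inequality improves this to $|\ell(\varphi)|\le C\|\nabla\varphi\|_{L^1(A)}$.

By the Hahn--Banach theorem there is $F\in L^\infty(A)^n$ with $|F|\le C$ and $\ell(\varphi)=-\int_AF\cdot\nabla\varphi$. Extend $F$ by zero. The field $F+\nabla(\chi u)$ vanishes outside $D_{3\rho}$ and is orthogonal to all smooth gradients. By density in $H^1(D_{3\rho})$ it is orthogonal to all gradients in $L^2(\Omega)^n$. Hence $PF=F+\nabla(\chi u)$, which has the stated properties.
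\end{proof}

\section{Boundedness of the Helmholtz projection in Lipschitz domains}\label{S3}

We prove Theorem \ref{LT}. Estimate \eqref{ME} implies (a), and (a) implies (b) because $L^\infty\cap L^2\subset vBMOL^2$. It remains to derive \eqref{ME} from (c), and (c) from (b).

\subsection{$vBMO$ estimate up to the boundary}

Assume (c), put $H:=1+\Hh(\Omega)$, and let $\|f\|_{BMOL^2}=1$. By Lemma \ref{WB}(ii), it suffices to show for every $x\in\Omega$ that
\begin{equation}\label{GOAL}
[Pf]_{BMO(W_x)}+\big(|\nabla d\cdot Pf|\big)_{W_x}\le CH .
\end{equation}
If $d(x)>R_0$, this follows from \eqref{CAM} and $\|Qf\|_{L^2}\le1$.

Let $d(x)\le R_0$. Set $s_k:=2^kd(x)$ and choose $N\ge0$ with $s_N\le R_0<s_{N+1}$. Let $a_k$ be the average of $f$ over $\Omega_{s_k}(x)$ for $0\le k\le N$, and let $a_{N+1}:=0$. Then $|a_k-a_{k+1}|\le C$, by Lemma \ref{WB}(iii) if $k<N$ and by the $L^2$ bound if $k=N$. Choose $\chi_k\in C_c^\infty(B_{s_{k+1}}(x))$ with $0\le\chi_k\le1$, $\chi_k=1$ on $B_{s_k}(x)$ and $|\nabla\chi_k|\le C/s_k$. Define
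\[
\psi(y):=\sum_{k=0}^N\chi_k(y)\,(a_k-a_{k+1})\cdot(y-x),\qquad g:=f-\nabla\psi .
\]
Then $Pg=Pf$. Partition $\Omega$ into the sets
\[
A_0:=B_{s_0}(x),\quad A_k:=\Omega_{s_k}(x)\setminus\Omega_{s_{k-1}}(x)\ \ (1\le k\le N),\quad A_{N+1}:=\Omega\setminus\Omega_{s_N}(x).
\]
The sum defining $\psi$ telescopes. We get $\nabla\psi=a_0$ on $A_0$ and $|\nabla\psi-a_k|\le C$ on $A_k$, and $\psi$ vanishes outside $B_{2R_0}(x)$. By Lemma \ref{WB}(iii), the fields $g_k:=g1_{A_k}$ therefore satisfy
\[
\|g_k\|_{L^2}\le Cs_k^{n/2}\qquad(0\le k\le N+1).
\]
The same bound holds for $\nabla u_k:=Qg_k$. With $U:=\sum_{k=1}^{N+1}u_k$ we have
\[
Pf=(f-a_0-\nabla u_0)-\nabla U\qquad\text{in }A_0 .
\]
Since $\Delta u_0=\dv f$ in $A_0$, the first term obeys \eqref{GOAL} by \eqref{CAM} and the $L^2$ bounds.

For $k\ge1$ the field $g_k$ vanishes in $B_{s_{k-1}}(x)$. Hence $u_k\in C\N(y,s_{k-2})$ for every $y\in W_x$. By \eqref{TH} for $k\le3$ and \eqref{TS} for $k\ge4$,
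\[
J_y(U)\le C\sum_{k=1}^{N+1}\Theta(y,s_{k-2})\le CH\qquad(y\in W_x).
\]
Thus $|\nabla^2U|\le CH/d(x)$ on $W_x$, and so $|\nabla U-\nabla U(x)|\le CH$ there. Together with $J_x(U)\le CH$, this gives \eqref{GOAL} for $\nabla U$. Estimate \eqref{ME} is proved.

\subsection{Necessity of the criterion}

Assume (b). By the closed graph theorem, $\|Pf\|_{vBMOL^2}\le M(\|f\|_{L^\infty}+\|f\|_{L^2})$ for some $M$. Fix $x\in\Omega$ with $d(x)<R$ and a nearest point $z\in\Gamma$. Put $s_k:=2\kappa^{-k}d(x)$. In the sums below, $k$ runs over the integers $k\ge1$ with $s_k\le R$.

Take any $u_k\in\N(x,2s_k)$. Then $u_k\in C\N(z,s_k)$, and Lemma \ref{PP} yields fields $F_k$ with $|F_k|\le C$ that are carried by disjoint subsets of $B_R(z)$. Given signs $\epsilon_k$, put $f:=\sum\epsilon_kF_k$ and $U:=\sum\epsilon_ku_k$. Then $|f|\le C$, and $Pf=\nabla U$ in $B_{d(x)}(x)$. As $U$ is harmonic there,
\[
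\nabla U(x)=(\nabla U)_{W_x},\qquad d(x)|\nabla^2U(x)|\le C\big(|\nabla U-\nabla U(x)|\big)_{W_x}.
\]
By Lemma \ref{WB}(ii), it follows that $J_x(U)\le C\|Pf\|_{vBMOL^2}\le CM$.

Now $J_x(u)$ is a seminorm of the vector $(\nabla u(x),\nabla^2u(x))\in\R^{n+n^2}$. By Auerbach's lemma there are at most $n+n^2$ linear functionals $l_i$ with $\max_i|l_i|\le J_x\le\sum_i|l_i|$. Choosing the signs so that $\epsilon_kl_i(u_k)\ge0$, we obtain $\sum_k|l_i(u_k)|\le CM$ for each $i$. Hence $\sum_kJ_x(u_k)\le CM$. Taking suprema gives $\sum_k\Theta(x,2s_k)\le CM$. By \eqref{TH} and \eqref{TS}, $\Hh(\Omega)\le C(1+M)$. This proves Theorem \ref{LT}.

\section{The Helmholtz decomposition in uniformly $C^{1,\omega}$ domains}\label{S4}

In this section constants may also depend on $\omega$. We put $\delta(r):=1/\log(1/r)$.

\subsection{The condition on the modulus}

\begin{lemma}\label{MOD}
Condition \eqref{C} is equivalent to
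\begin{equation}\label{C2}
\sup_{0<r\le1/e}\ \delta(r)\int_r^1m(r,s)\,\frac{ds}s<\infty,
\end{equation}
and it implies $\omega\le C\delta$ on $(0,1/e]$.
\end{lemma}

\begin{proof}
Let $V(t):=\log m(e^{-t},1)$ and $Y(t):=\int_0^te^{-V(\tau)}\,d\tau$. Condition \eqref{C} says that $\limsup_{t\to\infty}(V(\Lambda t)-V(t))<\log\Lambda$ for some $\Lambda>1$. Condition \eqref{C2} says that $Y(t)\le C_1te^{-V(t)}$ for some $C_1$ and all $t\ge1$.

Assume \eqref{C}. By iteration there is $\gamma\in(0,1)$ such that $V(t)-V(\tau)\le\gamma\log(t/\tau)+C$ for $0<\tau\le t$. Exponentiating and integrating in $\tau$ gives \eqref{C2}. Also $t\,\omega(e^{-t})\le2\pi(V(t)-V(t/2))\le C$.

Assume \eqref{C2}. Then $Y'(t)/Y(t)\ge1/(C_1t)$ for $t\ge1$. Since $V$ is nondecreasing,
\[
\Lambda^{1/C_1}te^{-V(t)}\le\Lambda^{1/C_1}Y(t)\le Y(\Lambda t)\le C_1\Lambda te^{-V(\Lambda t)} .
\]
So $V(\Lambda t)-V(t)\le\log C_1+(1-1/C_1)\log\Lambda$, which gives \eqref{C} for large $\Lambda$.
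\end{proof}

\subsection{Growth of the gradient at a boundary point}

Let $\Omega$ be uniformly $C^{1,\omega}$ with $\omega\le C\delta$ near $0$, and use the coordinates at $z\in\Gamma$. The first $n-1$ components of $\n$ are $\nabla'h/(1+|\nabla'h|^2)^{1/2}$, which differs from $\nabla'h$ by at most $|\nabla'h|^3$. Hence for small $t$ and $|y'|,|\tilde y'|\le t$,
\begin{equation}\label{OSC}
|\nabla'h(y')|\le C\delta(t),\qquad|\nabla'h(y')-\nabla'h(\tilde y')|\le\omega(2\lambda t)+C\delta(t)^3 .
\end{equation}
We identify $\R^{n-1}$ with $\R^{n-1}\times\{0\}$. Let $d\xi$ be the surface measure on the unit sphere $S\subset\R^n$, normalized to have mass one. The number $\pi$ enters through
\begin{equation}\label{PI}
\frac n2\int_S|\xi_1\xi_n|\,d\xi=\frac1\pi .
\end{equation}
Indeed, for a standard Gaussian vector $X$ the integral equals $\mathbf E|X_1X_n|/\mathbf E|X|^2=2/(\pi n)$.

\begin{lemma}\label{GR}
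There are $\theta\in(0,1/2]$ and $R_1\in(0,R/\lambda]$, independent of $z$, with the following property. Let $r_0\le R_1$, and let $u\in H^1(D_{r_0})$ satisfy $(|\nabla u|^2)_{D_{r_0}}\le1$. Suppose that $\int_{D_{r_0}}\nabla u\cdot\nabla\varphi=0$ for all $\varphi\in H^1(D_{r_0})$ vanishing on $\Omega\cap\partial D_{r_0}$. Put
\[
r_k:=\theta^kr_0,\quad\delta_k:=\delta(r_k),\quad m_k:=m(r_k,r_0),\quad\varepsilon_k:=4^{-k}+\delta_km_k,
\]
and define linear maps $K_k$ on $\R^{n-1}$ by
\[
K_kb:=-n\int_{r_{k+1}}^{r_k}\int_S|\xi_n|\,\big(\nabla'h(t\xi')\cdot b\big)\,\xi'\,d\xi\,\frac{dt}t .
\]
Then there are $b_k\in\R^{n-1}$, $k\ge0$, such that
\begin{gather}
|b_k|\le Cm_k,\qquad\big(|\nabla u-b_k|^2\big)_{D_{r_k}}^{1/2}\le C\varepsilon_k,\label{G1}\\
|b_{k+1}-b_k-K_kb_k|\le C\delta_k\varepsilon_k,\qquad
\big|b_0-\big(\nabla'(u\circ\Phi^{-1})\big)_{B_{r_0}^+}\big|\le C\delta_0 .\label{G2}
\end{gather}
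\end{lemma}

\begin{proof}
On $B_{r_0}^+$ define $v:=u\circ\Phi^{-1}$ and
\[
G=(G',G_n):=\big(\partial_nv\,\nabla'h,\ \nabla'h\cdot\nabla'v-|\nabla'h|^2\partial_nv\big).
\]
Extend $v$ and $G'$ evenly in $y_n$, and $G_n$ oddly. Since
\begin{equation}\label{CH}
(\nabla u)\circ\Phi^{-1}=\nabla v-\partial_nv\,\nabla'h\qquad\text{on }B_{r_0}^+,
\end{equation}
the equation for $u$ becomes $\Delta v=\dv G$ in $B_{r_0}$. Set
\[
b_k:=\big(\nabla v-G/n\big)_{B_{r_k}},\qquad E_k:=\big(|\nabla v-b_k|^2\big)_{B_{r_k}}^{1/2}.
\]
The last component of $b_k$ vanishes by symmetry. On $B_{r_k}$, \eqref{OSC} and $|\partial_nv|\le|\nabla v-b_k|$ give
\begin{equation}\label{GG}
|G|\le C\delta_k|\nabla v|,\qquad\big|G-\sgn(y_n)(\nabla'h\cdot b_k)e_n\big|\le C\delta_k|\nabla v-b_k| .
\end{equation}
In particular $|b_0|+E_0\le C$, and the second inequality of \eqref{G2} holds.

We first estimate $E_{k+1}$. Let $w$ be harmonic in $B_{r_k}$ with $v-w\in H_0^1(B_{r_k})$. In $L^2(B_{r_k})$ we have $\|\nabla v-\nabla w\|\le\|G\|$ and $\|\nabla w-b_k\|\le\|\nabla v-b_k\|$. So the oscillation of $\nabla w$ on $B_{r_{k+1}}$ is at most $C(n)\theta E_k$, and
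\[
E_{k+1}\le C(n)\theta E_k+C\theta^{-n/2}\delta_k(|b_k|+E_k).
\]
Fix $\theta\le1/2$ with $C(n)\theta\le1/8$. Taking $R_1\le\theta$ small, we obtain
\begin{equation}\label{EK}
E_{k+1}\le\tfrac14E_k+C\delta_k|b_k|,\qquad
\delta_{k+1}\le\delta_k\le2\delta_{k+1},\qquad\sum_{k\ge0}\delta_k^2\le C\delta_0 .
\end{equation}

Next we compute $b_{k+1}-b_k$. For $e\in\R^n$, the function
\[
\varphi_r(y):=\frac{e\cdot y}{n|B_1|\max\{r,|y|\}^n}
\]
solves $\Delta\varphi_r=e\cdot\nabla(1_{B_r}/|B_r|)$. Its gradient is $e/(n|B_r|)$ in $B_r$, and $(e-n(e\cdot\xi)\xi)/(n|B_1||y|^n)$ outside, where $\xi=y/|y|$. The difference $\varphi:=\varphi_{r_{k+1}}-\varphi_{r_k}$ belongs to $H^1_0(B_{r_k})$, and
\[
\int\nabla v\cdot\nabla\varphi\,dy=e\cdot\big((\nabla v)_{B_{r_{k+1}}}-(\nabla v)_{B_{r_k}}\big).
\]
Equating this with $\int G\cdot\nabla\varphi$ yields the identity
\[
b_{k+1}-b_k=\int_{r_{k+1}}^{r_k}\int_S\big(G(t\xi)-n\,(G(t\xi)\cdot\xi)\,\xi\big)\,d\xi\,\frac{dt}t .
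\]
If $G$ is replaced by $\sgn(y_n)(\nabla'h\cdot b_k)e_n$, the right side becomes $K_kb_k$. By \eqref{GG},
\begin{equation}\label{BK}
|b_{k+1}-b_k-K_kb_k|\le C\delta_kE_k .
\end{equation}

We now estimate $K_k$. Its norm is at most $C\delta_k$. Let $e\in\R^{n-1}$ be a unit vector, and let $\tilde\xi:=\xi-2(\xi\cdot e)e$. Symmetrizing under this reflection gives
\[
e\cdot K_ke=-\frac n2\int_{r_{k+1}}^{r_k}\int_S|\xi_n|\,(\xi\cdot e)\ e\cdot\big(\nabla'h(t\xi')-\nabla'h(t\tilde\xi')\big)\,d\xi\,\frac{dt}t .
\]
By \eqref{OSC} and \eqref{PI},
\[
e\cdot K_ke\le\mu_k+C\delta_k^3,\qquad\mu_k:=\frac1\pi\int_{r_{k+1}}^{r_k}\omega(2\lambda t)\,\frac{dt}t .
\]
Expanding $|b_k+K_kb_k|^2$ and using \eqref{BK}, we find a constant $C_1$ with
\[
|b_{k+1}|\le(1+\mu_k+C_1\delta_k^2)|b_k|+C_1\delta_kE_k .
\]
By this and \eqref{EK}, $Z_k:=|b_k|+2C_1\delta_kE_k$ satisfies $Z_{k+1}\le(1+\mu_k+C\delta_k^2)Z_k$. As $\omega$ is bounded, $\sum_{j<k}\mu_j\le\log m_k+C$. Hence $|b_k|\le Z_k\le Cm_k$. Iterating \eqref{EK} now gives
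\[
E_k\le4^{-k}E_0+C\sum_{j<k}4^{j-k}\,2^{k-j}\delta_km_k\le C\varepsilon_k .
\]
With \eqref{CH} and \eqref{BK}, this proves \eqref{G1} and \eqref{G2}.
\end{proof}

We define $\sigma>0$ by $\theta^\sigma=1/4$.

\begin{proof}[Proof of Theorem \ref{MT}(i)]
By Lemma \ref{MOD}, $\omega\le C\delta$ near $0$, so Lemma \ref{GR} is available. Let $x\in\Omega$, let $z\in\Gamma$ be nearest to $x$, and let $u\in\N(x,s)$ with $4\lambda^2d(x)\le s\le R_1$. Apply Lemma \ref{GR} to $u/C$ with $r_0=s/(2\lambda)$. Let $k$ be the largest integer with $r_k\ge2\lambda d(x)$. Then $B_{d(x)}(x)\subset D_{r_k}$, and the two sets have comparable volume. By \eqref{G1} and interior estimates,
\[
d(x)|\nabla^2u(x)|+|\nabla u(x)-b_k|\le C\varepsilon_k .
\]
For almost every $y\in W_x$ we have $\nabla d(y)=-\n(z_y)$, where $z_y\in\Gamma$ is nearest to $y$. Since $|z_y-z|\le3d(x)\le r_k$ and $b_k\cdot\n(z)=0$, we get $|b_k\cdot\nabla d(y)|\le\omega(r_k)|b_k|\le C\varepsilon_k$. Therefore
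\[
\Theta(x,s)\le C\big(d(x)/s\big)^\sigma+C\,\delta(d(x))\,m(d(x),s).
\]
By \eqref{C2} and Remark \ref{RED}, $\Hh(\Omega)\le C$. Theorem \ref{LT} now gives \eqref{HD}.
\end{proof}

\subsection{Optimality of the condition}

\begin{proof}[Proof of Theorem \ref{MT}(ii)]
Assume that \eqref{C} fails.

\emph{Step 1: reduction to $\omega\le C\delta$.} Suppose that $\omega/\delta$ is unbounded near $0$. The function $\delta$ is concave on $(0,e^{-2})$. Replace $\omega$ by the smaller modulus that equals $\min\{\omega,\pi\delta\}$ on $(0,e^{-2}]$ and is constant afterwards. Given $\Lambda>1$, the original modulus satisfies $\omega(r^\Lambda)\ge\pi\Lambda\delta(r^\Lambda)=\pi\delta(r)$ for arbitrarily small $r$. For these $r$ the new modulus equals $\pi\delta$ on $[r^\Lambda,r]$, and the integral in \eqref{C} is $\pi\log\Lambda$. So \eqref{C} still fails. We may thus assume $\omega\le C\delta$ near $0$.

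\emph{Step 2: the domain.} Fix $\eta\in C_c^\infty(\{|y'|<2\})$ with $0\le\eta\le1$ and $\eta=1$ for $|y'|\le1$. Let $C_0$ be a large constant depending only on $\eta$. Since $\omega$ is concave and violates \eqref{C}, we have $\omega(t)/t\to\infty$ as $t\to0$. So there is a modulus $\omega_1\le1$ with $\omega_1(t)=\omega(t)-C_0t$ for small $t$. Define
\[
q(t):=-\frac12\int_0^{|t|}\omega_1(2\tau)\,d\tau,\qquad h(y'):=\eta(y')\,q(y_1).
\]
Then $|q'|\le1/2$ and $|h|\le1$. Moreover $|q'(t)-q'(\tau)|\le\omega_1(|t-\tau|)$. This follows from concavity if $t\tau<0$ and from subadditivity otherwise. For large $C_0$ we get
\[
|\nabla'h(y')-\nabla'h(\tilde y')|\le\omega_1(|y'-\tilde y'|)+C_0|y'-\tilde y'| .
\]
Take a smooth bounded domain that agrees with $\{y_n>0\}$ in the cylinder $\{|y'|<3,\ |y_n|<3\}$. Let $\Omega$ be obtained by replacing this part with $\{y_n>h(y')\}$. The map $a\mapsto(a,-1)/(1+|a|^2)^{1/2}$ is $1$-Lipschitz, so on the graph $\n$ has modulus $\omega$ at small distances. The same holds on the smooth part of $\Gamma$, because $\omega(t)/t\to\infty$. Thus $\Omega$ is uniformly $C^{1,\omega}$ of some type $(R,L)$. We work at $z=0$ with the function $h$ above.

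\emph{Step 3: solutions of maximal growth.} For small $r_0$, let $u$ minimize the Dirichlet integral on $D_{r_0}$ subject to $u=y_1$ on $\Omega\cap\partial D_{r_0}$. It satisfies the hypotheses of Lemma \ref{GR}. Put $\beta_k:=b_k\cdot e_1$. By the divergence theorem, $\partial_1(u\circ\Phi^{-1})$ has average $1$ on $B_{r_0}^+$, so $\beta_0\ge1-C\delta_0$. For our $h$,
\[
e_1\cdot K_kb=\nu_k\,(e_1\cdot b),\qquad
\nu_k:=\frac n2\int_S|\xi_1\xi_n|\int_{r_{k+1}}^{r_k}\omega_1(2t|\xi_1|)\,\frac{dt}t\,d\xi\in[0,C\delta_k].
\]
Since $\omega_1\le1$, replacing $\omega_1(2t|\xi_1|)$ by $\omega_1(t)$ changes an integral over $[r_k,r_0]$ by at most $|\log(2|\xi_1|)|$. This function is integrable on $S$. Hence \eqref{PI} gives $\sum_{j<k}\nu_j\ge\log m_k-C$. As $\sum\nu_j^2\le C$, it follows that
\[
\Pi_k:=\prod_{j<k}(1+\nu_j)\ge c\,m_k .
\]
Divide the first component of the recursion in \eqref{G2} by $\Pi_{k+1}$ and sum. We obtain
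\[
\frac{\beta_k}{\Pi_k}\ge\beta_0-C\sum_{j\ge0}\big(4^{-j}\delta_j+\delta_j^2\big)\ge1-C\delta_0 .
\]
Thus $\beta_k\ge c\,m_k$ for all $k$ if $r_0$ is small.

For $0<r\le r_0/(2\lambda)$, let $k$ be the largest integer with $r_k\ge2\lambda r$. By \eqref{G1} and the mean value property, $|\nabla u(re_n)-b_k|\le C4^{-k}+C\delta_0m_k$. So there is $R_2\in(0,R_1]$ such that for $r_0\le R_2$
\begin{equation}\label{LOW}
\partial_1u(re_n)\ge c\,m(r,r_0)-C(r/r_0)^\sigma\qquad\big(0<r\le r_0/(2\lambda)\big).
\end{equation}

\emph{Step 4: the vector field.} Put $s_j:=\kappa^jR_2/\lambda$ for $j\ge0$. Let $u_j\in C\N(0,s_j)$ be the function of Step 3 with $r_0=\lambda s_j$, and let $F_j$ be the field given by Lemma \ref{PP}. The $F_j$ are carried by disjoint sets, so $f:=\sum_jF_j$ is bounded, and $Pf=\sum_jPF_j$ in $L^2$.

Let $x=re_n$ with $r$ small. If $\kappa s_j\ge2r$, then $(PF_j)_{W_x}=\nabla u_j(x)$. If $s_j\le r/2$, then $PF_j=0$ on $W_x$. A bounded number of indices remain, and for these $|(PF_j)_{W_x}|\le Cr^{-n/2}\|F_j\|_{L^2}\le C$. By \eqref{LOW},
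\[
e_1\cdot(Pf)_{W_x}\ge c\sum_{\kappa s_j\ge2r}m(r,s_j)-C\ge c\int_r^1m(r,s)\,\frac{ds}s-C .
\]
If $[Pf]_{BMO(\Omega)}$ were finite, Lemma \ref{WB}(i) along the $y_n$-axis would make the left side $O(\log(1/r))$. Then \eqref{C2} would hold, contrary to Lemma \ref{MOD}.
\end{proof}

\section{The Helmholtz decomposition in convex domains}\label{S5}

\subsection{The case $n=2$}

\begin{proof}[Proof of Theorem \ref{CT}(i)]
Each function $h$ is convex on $[-R/(2\lambda),R/(2\lambda)]$. Extending it linearly from this interval and decreasing $R$, we may assume that $h$ is convex on $\R$. Let $x\in\Omega$ with $d(x)\le R/4$, and use the coordinates at a nearest boundary point. Identify $\R^2$ with $\mathbf C$. Let $\phi$ map the upper half plane conformally onto $\{y_2>h(y_1)\}$, with $\phi(\infty)=\infty$ and $\phi(i)=x$.

We use two classical facts; see \cite[Chapters 3 and 5]{Pom} and \cite[Chapter 3]{AIM}. First, $\phi$ extends to a quasiconformal map of the plane. So $\phi$ and $\phi^{-1}$ are quasisymmetric, with control depending only on $L$. Second, $\arg\phi'$ is the Poisson integral of the angle of inclination $\vartheta(t)$ of the graph at $\phi(t)$. By convexity $\mu:=d\vartheta$ is a nonnegative measure, of mass at most $2\arctan L<\pi$. The second fact gives the Schwarz--Christoffel formula
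\begin{equation}\label{SC}
\frac{\phi''(\zeta)}{\phi'(\zeta)}=\frac1\pi\int_\R\frac{d\mu(t)}{t-\zeta}.
\end{equation}
Therefore $w(\rho):=|\phi'(i\rho)|/|\phi'(i)|$ satisfies
\begin{equation}\label{WW}
\frac{\mu([-\rho,\rho])}{2\pi}\le-\frac{\rho w'(\rho)}{w(\rho)}=\frac1\pi\int_\R\frac{\rho^2\,d\mu(t)}{t^2+\rho^2}\le\frac2\pi\arctan L<1 .
\end{equation}

By Koebe's theorem, the distance from $\phi(i\rho)$ to the graph is comparable to $\rho|\phi'(i\rho)|$. In particular $d(x)$ is comparable to $|\phi'(i)|$. By quasisymmetry there is $C_1=C_1(L)$ such that
\[
\phi\big(\overline{B_\rho^+}\big)\subset B_{s(\rho)}(x)\quad(\rho\ge4),\qquad s(\rho):=C_1\rho|\phi'(i\rho)| .
\]
By \eqref{WW}, $s(\rho)$ increases to infinity, $ds/s\le d\rho/\rho$, and $s(4)\le Cd(x)$.

Let $\rho\ge4$, $s=s(\rho)\le R/2$ and $u\in\N(x,s)$. By conformal invariance, the even extension of $u\circ\phi$ is harmonic in $B_\rho$, with Dirichlet integral at most $2s^2$. It is the real part of a holomorphic function $\mathcal F$ that is real on the real axis. On $B_{\rho/2}$ we have $|\mathcal F'|+\rho|\mathcal F''|\le Cs/\rho$. Hence
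\begin{equation}\label{FF}
|\mathcal F'(i)|+\rho|\mathcal F''(i)|+\rho|\operatorname{Im}\mathcal F'(i)|\le Cw(\rho)|\phi'(i)| .
\end{equation}

Let $y\in W_x$ be a point where $d$ is differentiable, and let $\phi(t)$ be its nearest boundary point. Since $|\phi(t)-\phi(i)|\le2d(x)\le2|\phi(0)-\phi(i)|$, quasisymmetry gives $|t|\le C$. Also $\nabla d(y)=ie^{i\alpha}$ with $\vartheta(t-)\le\alpha\le\vartheta(t+)$. The Poisson formula and \eqref{SC} give
\[
|\alpha-\arg\phi'(i)|+\Big|\frac{\phi''(i)}{\phi'(i)}\Big|\le CT,\qquad T:=\sum_{j\ge0}2^{-j}\mu([-2^j,2^j]).
\]
We have $(\partial_1u-i\partial_2u)\circ\phi=\mathcal F'/\phi'$, so
\[
d(x)|\nabla^2u(x)|\le C\Big|\Big(\frac{\mathcal F'}{\phi'}\Big)'(i)\Big|,\qquad
|\nabla u(x)\cdot\nabla d(y)|=\Big|\operatorname{Im}\frac{e^{i\alpha}\mathcal F'(i)}{\phi'(i)}\Big| .
\]
With \eqref{FF}, this yields $\Theta(x,s(\rho))\le Cw(\rho)(\rho^{-1}+T)$.

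By \eqref{WW}, $w\le1$ on $[1,\infty)$ and
\[
\int_1^\infty\mu([-2^j,2^j])\,w(\rho)\,\frac{d\rho}\rho\le\pi j-2\pi\int_{2^j}^\infty w'(\rho)\,d\rho\le\pi(j+2).
\]
Summing with the weights $2^{-j}$, we get $\int_1^\infty w(\rho)(\rho^{-1}+T)\,d\rho/\rho\le C$. By Remark \ref{RED}, $\Hh(\Omega)\le C$, and Theorem \ref{LT} applies.
\end{proof}

\subsection{The case $n\ge3$}

The example is a wedge whose edge is cut off by a thin face of small slope. This face limits the size of a solenoidal $BMO$ field along the edge. It is too thin to limit the size of $Pf$ in the same way.

\begin{proof}[Proof of Theorem \ref{CT}(ii)]
Let $t_0:=e^{-3}$ and $\epsilon(t):=(\log(1/t))^{-2/3}$. Put $q(t):=0$ for $t\le0$ and $q(t):=t\epsilon(t)$ for $0<t\le t_0$, and continue $q$ by its tangent line for $t>t_0$. Then $q$ is convex, $0\le q'\le1$, and $\epsilon\le q'\le2\epsilon$ on $(0,t_0]$. Define
\[
h(y'):=\max\{|y_1|,q(y_2)\},\qquad\Omega:=\{y\in B_1\mid y_n>h(y')\}.
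\]
This domain is bounded and convex, hence uniformly Lipschitz of some type $(R,L)$. Suppose that $[Pf]_{BMO(\Omega)}<\infty$ for all $f\in L^\infty(\Omega)^n$. By the closed graph theorem,
\begin{equation}\label{HYP}
[Pf]_{BMO(\Omega)}\le C\|f\|_{L^\infty}.
\end{equation}
Constants below may depend on the one in \eqref{HYP}. Let $r>0$ be small and $x:=re_n$.

\emph{Step 1.} We claim that every $v\in L^2_\sigma(\Omega)$ with $[v]_{BMO(\Omega)}\le1$ satisfies
\begin{equation}\label{FLUX}
|e_2\cdot v_{W_x}|\le C/\epsilon(r).
\end{equation}
Let $\rho:=q(r)$ and $x_*:=re_2+2\rho e_n$, so that $\rho/2\le d(x_*)\le\rho$. Let $a$ be the average of $v$ over $\Omega_{8\rho}(x_*)$. If $\varphi\in C_c^\infty(B_{8\rho}(x_*))$ and $|\nabla\varphi|\le C/\rho$, then Lemma \ref{WB}(iii) gives
\[
\Big|\int_\Gamma\varphi\,a\cdot\n\,dS\Big|=\Big|\int_\Omega(a-v)\cdot\nabla\varphi\,dy\Big|\le C\rho^{n-1}.
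\]
On $B_{8\rho}(x_*)$ we have $q(y_2)=\rho+o(\rho)$ as $r\to0$. So $\Gamma$ coincides with the plane $y_n=\pm y_1$ in the ball of radius $\rho/2$ about $re_2\pm3\rho e_1+3\rho e_n$. It coincides with the surface $y_n=q(y_2)$ in the ball of radius $\rho/2$ about $re_2+\rho e_n$. Take for $\varphi$ a nonnegative cut-off function of each of these three balls, equal to $1$ on the concentric ball of half the radius. We get
\[
|a_1-a_n|+|a_1+a_n|+|\gamma a_2-a_n|\le C,
\]
where $\gamma$ is a weighted mean of $q'$ over $(r-\rho/2,r+\rho/2)$. Since $\gamma\ge\epsilon(r)/2$, we obtain $|a_2|\le C/\epsilon(r)$.

By Lemma \ref{WB}(iii), $|v_{W_{x_*}}-a|\le C$. Join $x_*$ by segments to $re_2+re_n$ and then to $x$. Lemma \ref{WB}(i) gives $|v_{W_x}-v_{W_{x_*}}|\le C(1+\log(r/\rho))\le C/\epsilon(r)$. This proves \eqref{FLUX}.

\emph{Step 2.} We claim that if $\|f\|_{0,s}\le1$ for all $s>0$, then
\begin{equation}\label{CEN}
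|e_2\cdot(Pf)_{W_x}|\le C/\epsilon(r).
\end{equation}
Let $s_k:=2\kappa^{-k}r$ and choose $N$ with $s_N\le R<s_{N+1}$. Write $f=\sum_{k=0}^Ng_k$, where $g_0$, $g_k$ $(1\le k<N)$ and $g_N$ are the restrictions of $f$ to $B_{s_1}$, $B_{s_{k+1}}\setminus B_{s_k}$ and $\Omega\setminus B_{s_N}$. Then $\|g_k\|_{L^2}\le Cs_k^{n/2}$. In particular $|(Pg_0)_{W_x}|\le C$.

For $k\ge1$ we have $Pg_k=-Qg_k=\nabla u_k$ in $\Omega_{s_k}(0)$, with $u_k\in C\N(0,s_k)$. Lemma \ref{PP} gives fields $F_k$, carried by disjoint sets, with $|F_k|\le C$ and $PF_k=Pg_k$ on $\Omega_{2r}(0)\supset W_x$. Apply \eqref{HYP} to $F:=\sum F_k$, and then \eqref{FLUX} to $PF/C$. This proves \eqref{CEN}.

\emph{Step 3.} Let $\ell(y):=\chi(y)\log(1/|y|)$, where $\chi\in C_c^\infty(B_{t_0})$ equals $1$ near $0$. Put
\[
\Psi:=\big(y_n-h(y')\big)\ell,\qquad w:=\partial_n\Psi\,e_2-\partial_2\Psi\,e_n,\qquad f:=w-\nabla(y_2\ell).
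\]
Since $\Psi\in H_0^1(\Omega)$, we have $w\in L^2_\sigma(\Omega)$, and so $Pf=w$. As $|y||\nabla\ell|$ is bounded,
\[
w=\ell e_2+\ell\,\partial_2h\,e_n+O(1),\qquad f=\ell\,\partial_2h\,e_n+O(1).
\]
Let $s\le t_0$. In $B_s$ we have $|\partial_2h|\le2\epsilon(s)$, and $\partial_2h=0$ unless $|y_1|\le s\epsilon(s)$. Thus
\[
\int_{B_s\setminus B_{s/2}}|\ell\,\partial_2h|^2\,dy\le C\big(\log(1/s)\big)^2\epsilon(s)^3s^n=Cs^n .
\]
Summing over dyadic shells, we get $\|f\|_{0,s}\le C$ for all $s>0$. On the other hand, $e_2\cdot Pf=\log(1/r)+O(1)$ on $W_x$. So \eqref{CEN} gives $\log(1/r)\le C(\log(1/r))^{2/3}$ for all small $r$, which is impossible.
\end{proof}

\end{document}
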